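\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Hartree-Fock atoms up to the critical charge]{Hartree-Fock theory for pseudorelativistic atoms up to the critical charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We treat the pseudorelativistic Hartree-Fock model of an atom in the whole range $Z\alpha\le2/\pi$ in which its energy is finite. A minimizer exists if $N<Z+1$, and none exists if $N>Z+Q$, where $Q$ depends only on the number of spin states. The orbitals are real analytic off the nucleus. They obey a pointwise bound with explicit powers at the nucleus and at infinity, and with the endpoint exponential rate. At the critical charge, the minimizers for heavy atoms have infinite kinetic energy.
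\end{abstract}

\maketitle

\section{Introduction and results}

Consider $N$ electrons with $q$ spin states and relativistic kinematics, moving in the field of a point nucleus of charge $Z>0$. In atomic units their Hamiltonian is
\[
 H=\sum_{j=1}^N\Big\{T(p_j)-\frac{Z}{|x_j|}\Big\}+\sum_{i<j}\frac1{|x_i-x_j|},
 \qquad T(p)=\sqrt{\alpha^{-2}p^2+\alpha^{-4}}-\alpha^{-2},
\]
where $p=-i\nabla$ and $\alpha>0$ is the fine structure constant. The Hartree-Fock problem is to minimize the expectation of $H$ among Slater determinants. The infimum is finite exactly when $Z\alpha\le2/\pi$. This is because $|p|\ge 2/(\pi|x|)$ with sharp constant \cite{Herbst}, so that for larger $Z\alpha$ one orbital can collapse onto the nucleus while the others stay away from it.

For non-relativistic atoms, Lieb and Simon \cite{LS} found minimizers when $N<Z+1$, and Solovej \cite{Sol} proved that the excess charge $N-Z$ of a minimizer is bounded. For the operator $H$, Dall'Acqua, {\O}stergaard S{\o}rensen and Stockmeyer \cite{DSS} proved existence, smoothness off the nucleus and exponential decay when $Z\alpha<2/\pi$ and $N<Z+1$. They left the critical case open. Real analyticity was obtained in \cite{DFSS}, again for $Z\alpha<2/\pi$. Dall'Acqua and Solovej \cite{DS} proved $N\le Z+Q(\kappa)$ for each fixed $\kappa=Z\alpha<2/\pi$; their argument spends a fraction of the kinetic energy, which is not available at the endpoint. A bound on the excess charge for the full non-relativistic Schr\"odinger theory is given in the recent preprint \cite{OAI}.

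The purpose of this paper is to treat the closed range $Z\alpha\le2/\pi$, which we assume from now on, to make the excess charge bound uniform in this range, and to sharpen the bounds on the orbitals.

We now set up the problem. Let $h_0$ be the Friedrichs extension of $T-Z/|x|$ from $C_0^\infty(\R^3;\C^q)$. Write $\cQ$ for its form domain and $h_0[u]$ for its form. If $Z\alpha<2/\pi$ then $\cQ=H^{1/2}$, but at the critical charge $\cQ$ is larger. For each $0<s<1/2$ there are $A_s,B_s>0$ with $|p|-2/(\pi|x|)\ge A_s|p|^{2s}-B_s$ (\cite{SSS}; see also \cite{Frank}). Hence we always have continuous embeddings
\begin{equation}\label{emb}
 H^{1/2}\subset\cQ\subset H^s\quad(s<1/2),\qquad \cQ\subset L^r\quad(2\le r<3).
\end{equation}
For $u,v\in\cQ$ put
\[
 I(u,v)=\frac12\iint\frac{|u(x)\otimes v(y)-v(x)\otimes u(y)|^2}{|x-y|}\,dx\,dy .
\]
The Hardy-Littlewood-Sobolev inequality gives $0\le I(u,v)\le C\|u\|_{12/5}^2\|v\|_{12/5}^2$.

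Let $\mathcal A$ be the set of operators $\gamma=\sum_j\lambda_j|u_j\rangle\langle u_j|$ with $0\le\lambda_j\le1$, orthonormal $u_j\in\cQ$, and $\sum_j\lambda_j\|u_j\|_\cQ^2<\infty$. Write $\rho=\sum_j\lambda_j|u_j|^2$ for the density and $\rho_2(x,y)=\rho(x)\rho(y)-|\gamma(x,y)|^2\ge0$ for the pair density. Here $|\gamma(x,y)|$ is the Hilbert-Schmidt norm of the $q\times q$ kernel. The \emph{Hartree-Fock functional} is
\begin{equation}\label{energy}
 \cE(\gamma)=\Tr[h_0\gamma]+\frac12\iint\frac{\rho_2(x,y)}{|x-y|}\,dx\,dy
 =\sum_j\lambda_jh_0[u_j]+\sum_{i<j}\lambda_i\lambda_jI(u_i,u_j).
\end{equation}
Let $\cP_N$ be the set of projections of rank $N$ in $\mathcal A$, and let $E(N)=\inf_{\cP_N}\cE$. A \emph{minimizer} is an element of $\cP_N$ attaining $E(N)$. Since $H^{1/2}$ is dense in $\cQ$, the number $E(N)$ is the usual infimum over Slater determinants with orbitals in $H^{1/2}$.

The \emph{Hartree-Fock operator} $h_\gamma=h_0+R_\gamma-K_\gamma$ is defined by the form $h_0[u]+\sum_j\lambda_jI(u,u_j)$, which is closed on $\cQ$ by \eqref{emb}. Here $R_\gamma=\rho*|x|^{-1}$, and $K_\gamma$ has kernel $\gamma(x,y)/|x-y|$. We have $0\le K_\gamma\le R_\gamma$. Finally, define $\sigma\in(0,1]$ by
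\[
 (1-\sigma)\tan(\pi\sigma/2)=Z\alpha ,
\]
with $\sigma=1$ when $Z\alpha=2/\pi$.

Our results are the following two theorems.

\begin{theorem}\label{main}
Let $Z\alpha\le2/\pi$ and $1\le N<Z+1$. Then a minimizer exists, and
\begin{equation}\label{same}
 E(N)=\inf\{\cE(\gamma):\gamma\in\mathcal A,\ \Tr\gamma=N\}=\inf\{\cE(\gamma):\gamma\in\mathcal A,\ \Tr\gamma\le N\}.
\end{equation}
Every minimizer can be written as $\gamma=\sum_{i=1}^N|\varphi_i\rangle\langle\varphi_i|$, with orthonormal $\varphi_i\in\cQ$, so that the following hold.
\begin{itemize}
\item[(i)] $h_\gamma\varphi_i=\varepsilon_i\varphi_i$, where $-\alpha^{-2}<\varepsilon_1\le\dots\le\varepsilon_N<0$ are the $N$ lowest eigenvalues of $h_\gamma$.
\item[(ii)] Each $\varphi_i$ is real analytic in $\R^3\setminus\{0\}$.
\item[(iii)] Put $\mu=-\varepsilon_N$ and
\begin{equation}\label{nutau}
 \tau=1-\alpha^2\mu,\qquad \nu=\sqrt{2\mu-\alpha^2\mu^2},\qquad \theta=\tau(Z-N+1)/\nu .
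\end{equation}
There is a constant $C$ such that, for all $x\ne0$ and all $i$,
\begin{equation}\label{bound}
 |\varphi_i(x)|\le\sqrt{\rho(x)}\le C\,|x|^{-\sigma}(1+|x|)^{\sigma+\theta-1}e^{-\nu|x|}.
\end{equation}
\item[(iv)] If $N=1$, the last inequality also holds in reverse, with another positive constant. For general $N<Z+1$ there is $Z_0$, depending only on $Z\alpha$ and $q$, such that $\liminf_{x\to0}|x|^{\sigma}|\varphi_1(x)|>0$ whenever $Z\ge Z_0$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{ion}
There is a constant $Q$, depending only on $q$, such that if $Z\alpha\le2/\pi$ and a minimizer with $N$ electrons exists, then
\[
 N\le Z+Q .
\]
If in addition $N\ge Z$, then $E(N-1)-E(N)\le|\varepsilon_N|\le Q$, and
\[
 Q^{-1}r^{-3}\le\int_{|x|>r}\rho\le Q\,r^{-3}\qquad\text{for }Z^{-1/3}\le r\le Q^{-1}.
\]
\end{theorem}

\begin{remark}
\begin{enumerate}
\item[(i)] The range of $Z\alpha$ in Theorem~\ref{main} cannot be enlarged. By Theorem~\ref{ion}, the range of $N$ is optimal up to an additive constant independent of $Z$ and $\alpha$. This uniformity is new even for $Z\alpha<2/\pi$.
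\item[(ii)] Let $Z\alpha=2/\pi$ and $Z\ge Z_0$. Theorem~\ref{main}~(iv) gives $\int|\varphi_1|^2/|x|=\infty$, so $\varphi_1\notin H^{1/2}$. The problem posed on $H^{1/2}$, as in \cite{DSS}, then has no minimizer, and the passage to $\cQ$ is necessary.
\item[(iii)] The decay proved in \cite{DSS} is $O(e^{-\beta|x|})$ for each $\beta<\nu$, with no bound at the nucleus. (The orbital energies there are $\alpha$ times ours.) Thus \eqref{bound} improves on it for every $Z\alpha$. The exponent $\sigma$ is known from the non-interacting problem \cite{BGJP,JKS,FM}; in particular, the behaviour at the origin for $N=1$ is not new.
\item[(iv)] The proof of Theorem~\ref{ion} rests on screening, as in \cite{Sol,DS}. It has the same outline as the argument in \cite{OAI}: bound the positive part of the screened potential, push a positive subsolution outwards, and take a spherical mean. Those papers use comparisons with Thomas-Fermi theory. We use the identity \eqref{basic} instead. It needs no sharp semiclassical constant and does not involve the kinetic energy near the nucleus.
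\item[(v)] We do not decide which $N$ between $Z+1$ and $Z+Q$ admit a minimizer, and we do not compute $Q$. For $N\ge2$ we prove no lower bound at infinity, and none at the origin when $Z<Z_0$. Molecules are not treated.
\end{enumerate}
\end{remark}

\section{Proof of Theorem~\ref{main}}

The facts about $T$ that we need are collected in Appendix~\ref{app}. We write $B(x,t)$ for a ball and $n(x,t)=\int_{B(x,t)}\rho$.

\subsection{Existence of the Hartree-Fock minimizer}
Existence, \eqref{same} and part (i) follow from two lemmas, neither of which restricts $N$.

\begin{lemma}\label{exist}
For each integer $N\ge0$, the infimum $E_\le(N)=\inf\{\cE(\gamma):\gamma\in\mathcal A,\ \Tr\gamma\le N\}$ is attained at a projection.
\end{lemma}

\begin{lemma}\label{EL}
Let $\gamma\in\cP_N$ be a minimizer. Its range has an orthonormal basis with $h_\gamma\varphi_i=\varepsilon_i\varphi_i$ and $-\alpha^{-2}<\varepsilon_1\le\dots\le\varepsilon_N\le0$. On the orthogonal complement, $h_\gamma\ge\varepsilon_N$. Moreover $E(N-1)-E(N)\le-\varepsilon_N$, and, with $C$ depending only on $q$,
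\begin{equation}\label{ball}
 n(x,t)\le1+C\,(tZ^2N^{1/3})^{1/2}\qquad(x\in\R^3,\ t>0).
\end{equation}
\end{lemma}

We first draw the conclusions. Let $N<Z+1$, and let $\gamma$ be a projection of rank $k$ attaining $E_\le(N)$. Suppose $k<N$, so that $k<Z$. For radial $u\in C_0^\infty$, Newton's theorem and $T\le p^2/2$ give
\[
 h_\gamma[u]\le\tfrac12\|\nabla u\|_2^2-(Z-k)\int\frac{|u|^2}{|x|}\,dx .
\]
The right side is negative definite on a sufficiently dilated $(k+1)$-dimensional space of such functions. That space contains a unit vector $u$ with $\gamma u=0$. Then $\cE(\gamma+|u\rangle\langle u|)=\cE(\gamma)+h_\gamma[u]<E_\le(N)$, which is impossible. So every projection attaining $E_\le(N)$ has rank $N$. This proves existence and \eqref{same}. By Lemma~\ref{exist} it also gives $E(N)<E_\le(N-1)\le E(N-1)$. Lemma~\ref{EL} now yields $\varepsilon_N<0$ and the rest of (i).

\begin{proof}[Proof of Lemma~\ref{exist}]
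Let $\gamma\in\mathcal A$ have finite rank and trace at most $N$. The expression \eqref{energy} is affine in each $\lambda_i$, and it is concave along the lines $(\lambda_i+t,\lambda_j-t)$. Moving in these directions, we can make every eigenvalue $0$ or $1$ without raising the energy, and with the trace still at most $N$. This is Lieb's variational principle \cite{Lieb81}.

Finite partial sums approximate \eqref{energy}. So there is a minimizing sequence of projections, which we may take of a fixed rank $k\le N$. Choose orthonormal bases of their ranges. These are bounded in $\cQ$, because $I\ge0$. Along a subsequence they converge weakly in $\cQ$ to $u_1,\dots,u_k$, and also almost everywhere, by \eqref{emb} and Rellich's theorem. The negative part of $h_0$ is compact (Lemma~\ref{onebody}), so $h_0[\,\cdot\,]$ is weakly lower semicontinuous on $\cQ$. Together with Fatou's lemma this gives
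\[
 \sum_ih_0[u_i]+\sum_{i<j}I(u_i,u_j)\le E_\le(N).
\]
The left side is $\cE(\gamma)$ for $\gamma=\sum_i|u_i\rangle\langle u_i|$. This operator has rank at most $k$, and $0\le\gamma\le1$ since it is a weak limit of projections. The first step turns it into a projection.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{EL}]
Let $\{\varphi_i\}$ be an orthonormal basis of the range, and let $u\in\cQ$ be a unit vector with $\gamma u=0$. Replacing $\varphi_i$ by $\varphi_i\cos t+u\sin t$ changes the energy by
\[
 h_\gamma[\varphi_i\cos t+u\sin t]-h_\gamma[\varphi_i]-I(u,\varphi_i)\sin^2t\ \ge\ 0 .
\]
Differentiating at $t=0$, for both $u$ and $iu$, shows that $h_\gamma$ leaves the range invariant. We diagonalize it there. Taking $t=\pi/2$ gives $h_\gamma[u]\ge\varepsilon_N$.

We have $h_\gamma[u]\le\frac12\|\nabla u\|_2^2+C_\gamma\|u\|_{12/5}^2$. This tends to zero uniformly on the unit sphere of an $(N+1)$-dimensional subspace of $C_0^\infty$ as the subspace is dilated. Hence $\varepsilon_N\le0$. Also $h_\gamma+\alpha^{-2}\ge T+\alpha^{-2}-\alpha^{-1}|p|$, and the right side is a bounded, strictly positive function of $p$. So $\varepsilon_1>-\alpha^{-2}$. Removing $\varphi_N$ gives $E(N-1)\le E(N)-\varepsilon_N$.

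Finally, $\Tr[h_0\gamma]+\iint\rho_2/|x-y|=\sum_i\varepsilon_i\le0$. By Lemma~\ref{onebody} the double integral is at most $CZ^2N^{1/3}$. Since
\begin{equation}\label{hole}
 \int|\gamma(x,y)|^2\,dy=\rho(x),
\end{equation}
we get $n(x,t)^2-n(x,t)\le\iint_{B(x,t)^2}\rho_2\le CtZ^2N^{1/3}$. This implies \eqref{ball}.
\end{proof}

\subsection{Regularity of the Hartree-Fock orbitals}\label{sec:reg}
In this subsection $\gamma$ is any minimizer, with arbitrary $N$. As in \cite{LS,DSS}, we write the Hartree-Fock equations as a system for $\Phi=(\varphi_1,\dots,\varphi_N)$. Note that $|\Phi|=\sqrt\rho$. The matrix $G_{ij}(y)=\langle\varphi_j(y),\varphi_i(y)\rangle_{\C^q}$ is non-negative, its trace is $\rho(y)$, and its integral is the identity. We have
\begin{equation}\label{system}
 (h_0+\sM-\sE)\Phi=0,\qquad \sM(x)=\int\frac{\rho(y)-G(y)}{|x-y|}\,dy,\qquad \sE=\operatorname{diag}(\varepsilon_i),
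\end{equation}
with $0\le\sM\le R_\gamma$ and $\sE\le\varepsilon_N\le0$. By \eqref{emb}, $R_\gamma\in L^r$ for $3<r<\infty$, and so $\sM\Phi\in L^2$.

Let $\cL$ be the Friedrichs extension of $|p|-Z\alpha/|x|$. By \cite[Theorem~1.1]{BGJP}, for $t>0$,
\begin{equation}\label{heat}
 e^{-t\cL}(x,y)\asymp\Big(1+\frac t{|x|}\Big)^{\sigma}\Big(1+\frac t{|y|}\Big)^{\sigma}\frac{t}{(t+|x-y|)^4},
\end{equation}
with constants depending only on $Z\alpha\in(0,2/\pi]$. Put $\omega(x)=1+|x|^{-\sigma}$.

\begin{lemma}\label{sup}
We have $\rho(x)\le CN\alpha^{-3}\omega(x/\alpha)^2$, with $C$ depending only on $Z\alpha$. Moreover $\rho(x)\to0$ as $|x|\to\infty$.
\end{lemma}

\begin{proof}
By subordination, the kernels satisfy $0<e^{-tT}\le e^{t/\alpha^2}e^{-t|p|/\alpha}$. Apply Trotter's formula with the potential $\min\{Z/|x|,k\}$. Let $k\to\infty$, using monotone convergence of forms. This gives the kernel inequalities
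\begin{equation}\label{dom}
 e^{-tT}\le e^{-th_0}\le e^{t/\alpha^2}e^{-t\cL/\alpha}.
\end{equation}
The matrices $e^{-t(\sM(x)-\sE)}$ are contractions. So the Trotter-Kato formula for form sums yields
\[
 |\Phi|=\big|e^{-t(h_0+\sM-\sE)}\Phi\big|\le e^{-th_0}|\Phi| .
\]
Take $t=\alpha^2$. Both claims follow from \eqref{heat}, \eqref{dom} and the Cauchy-Schwarz inequality, since $\|\Phi\|_2^2=N$ and $\omega\in L^2_{\rm loc}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} {\rm(ii)}]
In the sense of distributions,
\[
 (T+\alpha^{-2})\Phi=F:=(\alpha^{-2}+Z/|x|+\sE-\sM)\Phi\in L^1+L^2,\qquad -\Delta\sM=4\pi(\rho-G).
\]
The Bessel potential $(T+\alpha^{-2})^{-1}$ maps $W^{k,r}$ to $W^{k+1,r}$ for $1<r<\infty$. Off the origin its kernel is smooth and rapidly decreasing. Suppose that $\Phi\in W^{k,r}_{\rm loc}(\R^3\setminus\{0\})$ for all $r<\infty$; for $k=0$ this is Lemma~\ref{sup}. Then the same is true of $\sM$ and $F$, so $\Phi\in W^{k+1,r}_{\rm loc}(\R^3\setminus\{0\})$. Thus $\Phi$ and $\sM$ are smooth off the origin.

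For $t>0$ define
\[
 U=e^{-t\sqrt{p^2+\alpha^{-2}}}\,\Phi,\qquad V=e^{-t|p|}\sM,\qquad V'=\partial_tV .
\]
Near any $x_0\ne0$ these functions are smooth up to $t=0$. To see this, split the data into a $C_0^\infty$ part and a part vanishing near $x_0$. They satisfy $\Delta_{x,t}U=\alpha^{-2}U$ and $\Delta_{x,t}V=\Delta_{x,t}V'=0$. On $t=0$,
\[
 \partial_tU=-\alpha(\alpha^{-2}+Z/|x|+\sE-V)U,\qquad \partial_tV=V',\qquad \partial_tV'=4\pi(\rho-G),
\]
and $\rho-G$ is a quadratic polynomial in $U$ and $\overline U$. A smooth solution of an analytic elliptic system, with analytic nonlinear boundary conditions that satisfy the complementing condition, is analytic up to a flat boundary \cite[Section~6.7]{Morrey}. For the real and imaginary parts of $(U,V,V')$, the principal part is a set of uncoupled Neumann problems for the Laplacian. So the theorem applies, and $\Phi=U|_{t=0}$ is analytic near $x_0$.
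\end{proof}

\subsection{Exponential decay of the Hartree-Fock orbitals}
We show that $\sqrt\rho$ is a subsolution of a scalar equation. For the Schr\"odinger operator this idea is due to M.\ and T.\ Hoffmann-Ostenhof \cite{HO}. Here $T$ acts pointwise through \eqref{Tpoint}.

\begin{lemma}\label{compare}
Let $0<\mu<\alpha^{-2}$, define $\tau,\nu$ by \eqref{nutau}, and let $Z_*>0$ and $\theta_*=\tau Z_*/\nu$. Let $0\le u\in L^2$ tend to zero at infinity. Assume that, off the origin, $u$ is continuous, and smooth where it is positive.
\begin{itemize}
\item[(a)] If $(T+\mu-Z_*|x|^{-1}-C_0|x|^{-2})u\le0$ at all large $x$ with $u(x)>0$, then $u\le C|x|^{\theta_*-1}e^{-\nu|x|}$ for $|x|\ge1$.
\item[(b)] If $u$ has a positive lower bound on every ball and $(T+\mu-Z_*|x|^{-1})u\ge0$ for large $x$, then $u\ge c|x|^{\theta_*-1}e^{-\nu|x|}$ for $|x|\ge1$, with $c>0$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main} {\rm(iii)}]
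Let $u=|\Phi|$, and let $x\ne0$ with $u(x)>0$. By \eqref{Tpoint} and the Cauchy-Schwarz inequality, $u(x)\,Tu(x)\le\operatorname{Re}\langle\Phi(x),T\Phi(x)\rangle$. If $\lambda(x)\ge0$ is the lowest eigenvalue of $\sM(x)$, then \eqref{system} gives
\[
 \big(T+\mu-Z/|x|+\lambda(x)\big)u(x)\le0 .
\]
Lemma~\ref{compare}~(a) with $Z_*=Z$ shows that $C_0=\int|y|\rho(y)\,dy$ is finite. Since $|x-y|^{-1}\ge|x|^{-1}-|y||x|^{-2}$ and $0\le\rho-G\le\rho$, we get
\[
 \lambda(x)\ge(N-1)|x|^{-1}-C_0|x|^{-2}.
\]
A second application, with $Z_*=Z-N+1$, proves \eqref{bound} for $|x|\ge1$. Lemma~\ref{sup} covers $|x|\le1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{compare}]
Write $r=|x|$. Choose a smooth $\varrho\ge1$ with $\varrho=r$ for $r\ge2$, and put $f_a=\varrho^ae^{-\nu\varrho}$. We claim that, as $r\to\infty$,
\begin{equation}\label{Tf}
 (T+\mu)f_a=\Big(\frac{\nu(a+1)}{\tau r}+O(r^{-2})\Big)f_a .
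\end{equation}
We have the factorization
\[
 T+\mu=\alpha^{-2}\big(T+\alpha^{-2}(1+\tau)\big)^{-1}(p^2+\nu^2).
\]
The operator in front of $p^2+\nu^2$ is convolution with a function $k\ge0$. Subordination gives
\[
 \int k(z)e^{\xi\cdot z}\,dz=\Big(\sqrt{1-\alpha^2|\xi|^2}+\tau\Big)^{-1}\qquad(|\xi|<\alpha^{-1}).
\]
Since $\alpha^2\nu^2=1-\tau^2<1$, this equals $1/(2\tau)$ when $|\xi|=\nu$. It also shows that $ke^{\beta|z|}$ is integrable for some $\beta>\nu$. For each real $a$ and all $r\ge4$,
\[
 \Big|\frac{f_a(x-z)}{f_a(x)}-e^{\nu x\cdot z/r}\Big|\le\frac Cr(1+|z|)^{|a|+2}e^{\nu|z|}.
\]
Indeed, use Taylor's formula if $|z|\le\sqrt r/2$; otherwise bound the two terms separately and use $1\le4|z|^2/r$. Hence $k*f_a=(2\tau)^{-1}f_a\,(1+O(1/r))$. Since $(-\Delta+\nu^2)f_a=2\nu(a+1)f_{a-1}+O(f_{a-2})$, the claim \eqref{Tf} follows.

Put $Y=\mu-Z_*r^{-1}-C_0r^{-2}$, with $C_0=0$ in case (b), and $f^\pm=f_{\theta_*-1}\pm\frac12f_{\theta_*-3/2}>0$. By \eqref{Tf},
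\[
 (T+Y)f^\pm=\Big(\mp\frac{\nu}{4\tau}r^{-3/2}+O(r^{-2})\Big)f_{\theta_*-1}.
\]
For (a), let $\tilde u=u\one_{\{r\ge1\}}$. The decay of the kernel in \eqref{Tpoint} gives $(T+Y)\tilde u\le Ce^{-\beta r}$ at large $x$ with $u(x)>0$, for some $\beta>\nu$. Choose $\ell>1$ so large that this holds for $r\ge\ell$, and so that $Y>0$ and $(T+Y)f^-\ge Ce^{-\beta r}$ there. Choose $A\ge1$ with $\tilde u\le Af^-$ for $r\le\ell$. If $\tilde u-Af^-$ were positive somewhere, it would have a positive global maximum in $\{r>\ell\}$. At that point $(T+Y)(\tilde u-Af^-)>0$ by \eqref{Tpoint}, a contradiction. For (b), apply the same argument to $cf^+-u$ with $c>0$ small.
\end{proof}

\subsection{Lower bounds on the Hartree-Fock orbitals}
We prove Theorem~\ref{main}~(iv). Fix $Z\alpha$; constants may depend on it and on $q$. Measure lengths in units of $\alpha$ and energies in units of $\alpha^{-2}$. By \eqref{massless} we then have
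\[
 h_0=\cL-1+j*\,,\qquad h_\gamma=h_0+\alpha(R_\gamma-K_\gamma),\qquad 0\le j(z)\le C\min\{|z|^{-2},|z|^{-4}\}.
\]
In particular $j*\omega\le C(1+|x|^{-1/2})$. We will use Duhamel's formula and two consequences of \eqref{heat}: for $0\le\beta\le3/2$,
\begin{gather}
 f=e^{-t\cL}f+\int_0^te^{-s\cL}\cL f\,ds\qquad(f\in\mathcal D(\cL)),\label{duh}\\
 |e^{-t\cL}f|\le C_t\|f\|_2\,\omega,\qquad e^{-s\cL}|\cdot|^{-\beta}\le C|x|^{-\sigma}(s+|x|)^{\sigma-\beta}.\label{powers}
\end{gather}

\emph{One electron.} By \eqref{dom} and Lemma~\ref{onebody}, the scalar operator $h_0$ has a simple isolated lowest eigenvalue $e_0\in(-1,0)$, with a normalized eigenfunction $\psi>0$. Since $\psi\ge e^{e_0}e^{-T}\psi$, it has a positive lower bound on every ball. Lemma~\ref{sup} gives $\psi\le C\omega$. Therefore
\[
 \cL\psi=(1+e_0)\psi-j*\psi\ge-C(1+|x|^{-1/2}).
\]
For $|x|\le t\le1$, \eqref{heat}, \eqref{duh} and \eqref{powers} give $\psi(x)\ge(ct^\sigma-Ct^{\sigma+1/2})|x|^{-\sigma}$. Fixing a small $t$, we obtain
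\begin{equation}\label{psilow}
 \liminf_{x\to0}|x|^\sigma\psi(x)>0 .
\end{equation}
For $N=1$ the minimizers are given by $\xi\psi$ with unit vectors $\xi\in\C^q$. So \eqref{psilow} and Lemma~\ref{compare}~(b) prove the first assertion of (iv).

\emph{Heavy atoms.} Let $Z\ge1$ and $N<Z+1$, so that $\alpha N\le2$. Lemma~\ref{sup} gives $\rho\le CN\omega^2$, and hence $\alpha R_\gamma\le C(1+|x|^{-1/2})$. By Bessel's inequality,
\[
 \alpha|K_\gamma\varphi_1(x)|\le\alpha\sqrt{\rho(x)}\,\Big(\int\frac{|\varphi_1(y)|^2}{|x-y|^2}\,dy\Big)^{1/2}\le C\omega(x)(1+|x|^{-1/2}).
\]
Write $\|f\|_\omega=\sup|f|/\omega$, and note that $\|\varphi_1\|_\omega<\infty$. The Hartree-Fock equation shows that $\varphi_1\in\mathcal D(\cL)$ and
\[
 |\cL\varphi_1|\le C(\|\varphi_1\|_\omega+1)(1+|x|^{-\sigma-1/2}).
\]
By \eqref{duh} and \eqref{powers},
\[
 \|\varphi_1-e^{-t\cL}\varphi_1\|_\omega\le Ct^{1/2}(\|\varphi_1\|_\omega+1)\qquad(0<t\le1).
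\]
A small $t$ gives $\|\varphi_1\|_\omega\le C$. The same estimates hold for $\psi$. So for each unit vector $\xi\in\C^q$,
\begin{equation}\label{close}
 \|\varphi_1-\xi\psi\|_\omega\le Ct^{1/2}+C_t\|\varphi_1-\xi\psi\|_2\qquad(0<t\le1).
\end{equation}

In the present units, \eqref{ball} reads $n(x,t)\le1+CZ^{2/3}t^{1/2}$. Summing over dyadic shells around $x$ gives
\[
 \alpha R_\gamma(x)\le C\omega(x)^2t^2+CZ^{-1}\big(t^{-1}+Z^{2/3}t^{-1/2}\big)\qquad(0<t<|x|/2).
\]
Thus $\alpha R_\gamma\to0$ pointwise as $Z\to\infty$, uniformly in $N$ and in the choice of minimizer. By dominated convergence,
\[
 h_0[\varphi_1]\le\varepsilon_1\le e_0+\alpha\int R_\gamma\psi^2=e_0+o(1).
\]
Since $e_0$ is isolated, $\min_\xi\|\varphi_1-\xi\psi\|_2\to0$. By \eqref{close}, also $\min_\xi\|\varphi_1-\xi\psi\|_\omega\to0$. Together with \eqref{psilow}, this completes the proof of Theorem~\ref{main}. \qed

\section{Proof of Theorem~\ref{ion}}

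We return to atomic units. Throughout this section $\gamma$ is a minimizer with arbitrary $N$, and $\mu=-\varepsilon_N\ge0$. \emph{All constants $C,c>0$ depend only on $q$.} Put
\[
 W(x)=\frac Z{|x|}-R_\gamma(x),\qquad \cN(r)=\int_{|x|>r}\rho,\qquad m(r)=1+r^{-3}.
\]
Off the origin, the mean field potential $W$ is subharmonic, and it is smooth by Section~\ref{sec:reg}. The theorem is a consequence of three lemmas.

\begin{lemma}\label{apriori}
For $x\neq0$ and $r=|x|$ we have $W(x)-\mu\le Cm(r)/r$ and $n(x,r/2)\le Cm(r)$.
\end{lemma}

\begin{lemma}\label{exterior}
We have $\cN(r)\le Cm(r)$ for all $r>0$, and $N\le C(1+Z)$. There is a constant $C_*$ such that, if $r\le1$ and $\mu\ge C_*m(r)/r$, then $\cN(8r)\le C/r$.
\end{lemma}

\begin{lemma}\label{barrier}
There are constants $b,r_*,Z_1>0$ such that, if $Z\ge Z_1$ and $Z^{-1/3}\le r\le r_*$, then $n(0,r)\le Z-b(2r)^{-3}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{ion}]
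We are free to increase $Z_1$. If $Z<Z_1$, then $N\le C$ by Lemma~\ref{exterior} and $\mu\le CZ^2\le C$ by Lemma~\ref{onebody}. The stated range of $r$ is then empty if $Q\ge Z_1^{1/3}$.

If $Z\ge Z_1$, Lemmas~\ref{exterior} and \ref{barrier} give
\[
 N-Z+b(2r)^{-3}\le\cN(r)\le Cm(r)\qquad(Z^{-1/3}\le r\le r_*).
\]
Taking $r=r_*$ proves $N\le Z+C$. For $N\ge Z$ we also get the two-sided bound on $\cN$. Finally, fix $r\le\min\{1,r_*/8\}$ so small that $\cN(8r)\le C/r$ is incompatible with $\cN(8r)\ge b(16r)^{-3}$, and take $Z_1\ge(8r)^{-3}$. For $N\ge Z$, Lemma~\ref{exterior} then forces $\mu<C_*m(r)/r$. Lemma~\ref{EL} gives $E(N-1)-E(N)\le\mu$.
\end{proof}

\subsection{Localization of the Hartree-Fock equations}
Let $\chi$ be a bounded real Lipschitz function that vanishes near the origin. Test the $i$th Hartree-Fock equation with $\chi^2\varphi_i$, use Lemma~\ref{IMS}, and sum over $i$. With
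\[
 A_\chi=\sum_i(\varepsilon_N-\varepsilon_i)\|\chi\varphi_i\|_2^2\ge0,
\]
the result is
\begin{multline}\label{basic}
 A_\chi+\Tr[T\chi\gamma\chi]+\iint\frac{\chi(x)^2\rho_2(x,y)}{|x-y|}\,dx\,dy\\
 =\int\chi^2\rho\,\Big(\frac Z{|x|}-\mu\Big)\,dx+\Tr[L_\chi\gamma].
\end{multline}
All three terms on the left are non-negative. The exchange energy is handled by \eqref{hole}: for any $w\ge0$,
\begin{equation}\label{exch}
 \int\rho_2(x,y)w(x,y)\,dy\ge\rho(x)\Big(\int w(x,y)\rho(y)\,dy-\sup_yw(x,y)\Big).
\end{equation}

Next, let $B$ be an open set containing the support of $\chi$, and let $d(y)$ be the distance from $y$ to the complement of $B$. We claim that
\begin{equation}\label{locerr}
 |\Tr[L_\chi\gamma]|\le\frac32\|\nabla\chi\|_\infty^2\int_B\rho+C\Big(\int_B\rho\Big)^{1/2}\Big(\int\chi^4d^{-7}\Big)^{1/2}.
\end{equation}
The first term bounds the contribution of pairs $(y,z)\in B\times B$, by \eqref{Schur}. For $y\in B$ and $z\notin B$, use $J(y-z)\le C|y-z|^{-5}$, the Cauchy-Schwarz inequality in $z$, and \eqref{hole}. These pairs contribute at most $C\int\chi^2d^{-7/2}\sqrt\rho$, which proves \eqref{locerr}.

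In particular, the cutoff $\chi_{x,s}(y)=\min\{1,(2-|y-x|/s)_+\}$ satisfies
\begin{equation}\label{locball}
 |\Tr[L_{\chi_{x,s}}\gamma]|\le Cs^{-2}\big(n(x,3s)+1\big).
\end{equation}

\subsection{Upper bound on the mean field potential}
We prove Lemma~\ref{apriori}, which is an estimate of the type of Keller and Osserman \cite{Keller,Oss}. Set
\[
 \Lambda=\sup_{x\ne0}\frac{|x|\,(W(x)-\mu)_+}{m(|x|)},\qquad D=\sup_{x\ne0}\frac{n(x,|x|/20)}{m(|x|)} .
\]
Both are finite, since $\Lambda\le Z$ and $D\le N$. Fix $x_0\ne0$, and put $r=|x_0|$, $s=r/20$ and $\chi=\chi_{x_0,s}$. A covering argument gives $n(x_0,r/2)\le CDm(r)$.

For $x\in B(x_0,2s)$ we have
\[
 \frac1{|x-y|}\ge w(x,y):=\min\Big\{\frac1{|x-y|},\frac1{8s}\Big\}+\frac1{8s}\one_{B(x_0,2s)}(y),\qquad w\le\frac1{4s}.
\]
By Newton's theorem, $Z/|x|-\int\rho(y)\min\{|x-y|^{-1},(8s)^{-1}\}\,dy$ is the mean of $W$ over the sphere $\partial B(x,8s)$. This sphere lies in $B(x_0,r/2)$, so the mean is at most $\mu+C\Lambda m(r)/r$. Insert this into \eqref{basic}, using \eqref{exch}, \eqref{locball} and $r^{-1}+r^{-2}\le2m(r)/r$. We find
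\begin{equation}\label{two}
 A_\chi+\frac{n(x_0,s)^2}{8s}\le C(\Lambda+1)(D+1)\frac{m(r)^2}{r}.
\end{equation}
Taking the supremum over $x_0$ gives $D^2\le C(\Lambda+1)(D+1)$. Hence $D\le C(\Lambda+1)$, and it remains to bound $\Lambda$.

Assume $\Lambda\ge1$, and choose $x_0$ with
\[
 P^2:=W(x_0)-\mu\ge\frac{\Lambda m(r)}{2r}\ge\frac{\Lambda}{2r^2}.
\]
Fix a non-zero radial $g_0\in C_0^\infty(B(0,1))$ with $0\le g_0\le1$. Put $g=g_0((\cdot-x_0)/s)$ and $\gamma'=g\,\one_{\{|p|\le P\}}\,g$. Then
\[
 0\le\gamma'\le\chi^2,\qquad \Tr\gamma'=cP^3s^3,\qquad \Tr[-\Delta\gamma']\le(P^2+Cs^{-2})\Tr\gamma' .
\]
By Lemma~\ref{EL}, $h_\gamma+\mu\ge-\sum_i(\varepsilon_N-\varepsilon_i)|\varphi_i\rangle\langle\varphi_i|$. Hence $A_\chi\ge-\Tr[(h_\gamma+\mu)\gamma']$. On the other hand, $h_\gamma\le-\frac12\Delta-W$. The density of $\gamma'$ is radial about $x_0$ and $W$ is subharmonic, so $\Tr[W\gamma']\ge W(x_0)\Tr\gamma'$. Therefore
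\[
 A_\chi\ge\big(\tfrac12P^2-Cs^{-2}\big)\Tr\gamma' .
\]
If $\Lambda$ exceeds a suitable constant, the right side is at least $cP^5r^3$. Comparison with \eqref{two} then gives
\[
 r^3\big(\Lambda m(r)/r\big)^{5/2}\le C\Lambda^2m(r)^2/r ,
\]
that is, $\Lambda\,r^3m(r)\le C$. Since $r^3m(r)\ge1$, we conclude that $\Lambda\le C$. \qed

\subsection{The exterior electrons}
We prove Lemma~\ref{exterior}. Lemma~\ref{apriori} gives $\int_{t<|y|<2t}\rho\le Cm(t)$ for all $t>0$. Fix $r>0$ and let
\[
 W_r(x)=\frac Z{|x|}-\int_{|y|<r/2}\frac{\rho(y)}{|x-y|}\,dy .
\]
This function is harmonic for $|x|>r/2$ and vanishes at infinity. For $|x|=r$, take its mean over $\partial B(x,r/4)$. By Lemma~\ref{apriori} and a dyadic sum,
\[
 W_r(x)\le\sup_{\partial B(x,r/4)}W+5\int_{|y|\ge r/2}\frac{\rho(y)}{|y|}\,dy\le\mu+\frac{C_*m(r)}r ,
\]
with a constant $C_*\ge1$. The maximum principle yields
\begin{equation}\label{Wr}
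 W_r(x)\le\frac{\mu r+C_*m(r)}{|x|}\qquad(|x|\ge r).
\end{equation}

We now use Lieb's multiplier $|x|$ \cite{Lieb84}. Let $\eta(x)=\min\{1,(|x|/r-1)_+\}$, $X=\int\eta^2\rho$, and $\chi=\eta\min\{|x|,\ell\}^{1/2}$ with $\ell>2r$. Then $|\nabla\chi|\le2r^{-1/2}$. By \eqref{locerr} with $B=\{|y|>r/2\}$,
\[
 |\Tr[L_\chi\gamma]|\le Cr^{-1}\big(\cN(r/2)+1\big)\le Cm(r)\big(X+m(r)\big).
\]
In \eqref{basic}, treat the region $|y|<r/2$ by \eqref{exch}, with $w=\one_{\{|y|<r/2\}}/|x-y|\le2/|x|$. Using \eqref{Wr}, we obtain
\[
 \iint\frac{\chi(x)^2\eta(y)^2\rho_2(x,y)}{|x-y|}\le\int\chi^2\rho\Big(W_r-\mu+\frac2{|x|}\Big)+\Tr[L_\chi\gamma]\le Cm(r)\big(X+m(r)\big).
\]
Let $\ell\to\infty$ and symmetrize in $x$ and $y$. Since $|x|+|y|\ge|x-y|$, the limit of the left side is at least $\frac12(X^2-X)$. Thus $X\le Cm(r)$, and so $\cN(r)\le Cm(r)$.

With $r=Z^{-1/3}$ and \eqref{ball}, this gives $N\le CZ^{5/6}N^{1/6}+C(1+Z)$. Hence $N\le C(1+Z)$.

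Finally, let $r\le1$ and $\mu\ge C_*m(r)/r$. By \eqref{Wr}, $W_r\le\mu/2$ for $|x|\ge4r$. Apply \eqref{basic} and \eqref{exch} with $\chi=\eta(\cdot/4)$ and the same $w$. Together with \eqref{locerr}, this gives
\[
 \tfrac12\mu\,\cN(8r)\le Cr^{-1}\cN(4r)+Cr^{-2}\big(\cN(r/2)+1\big)\le Cr^{-2}m(r).
\]
So $\cN(8r)\le C/r$. \qed

\subsection{Lower bound on the screened charge}
We prove Lemma~\ref{barrier}. Let $\delta\in(0,1)$ and $\epsilon\in(0,1/100)$ be parameters to be chosen; the constants $C,c$ do not depend on them. Put
\[
 r_0=\delta Z^{-1/3},\qquad r_1=\epsilon^4/2 .
\]
We take $Z\ge Z_1(\delta,\epsilon,q)$ large; in particular $r_0<r_1$.

\emph{Step 1: Smearing.} Spread the charge at each point $y$ uniformly over $B(y,\epsilon|y|)$:
\[
 \tilde\rho(x)=\int\rho(y)\frac{\one_{B(y,\epsilon|y|)}(x)}{|B(y,\epsilon|y|)|}\,dy,\qquad
 \widetilde W=\frac Z{|x|}-\tilde\rho*\frac1{|x|}.
\]
Off the origin, $\tilde\rho$ is locally bounded, $\widetilde W$ is $C^1$, and $\Delta\widetilde W=4\pi\tilde\rho$. Let $w(x,y)$ be the potential at $x$ of a uniform unit charge on $B(y,\epsilon|y|)$, so that $\widetilde W(x)=Z/|x|-\int w(x,y)\rho(y)\,dy$. Newton's theorem gives
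\[
 \min\Big\{\frac1{|x-y|},\frac1{2\epsilon|x|}\Big\}\le w(x,y)\le\min\Big\{\frac1{|x-y|},\frac2{\epsilon|x|}\Big\}.
\]
By the first inequality, $\widetilde W(x)$ is at most the mean of $W$ over $\partial B(x,2\epsilon|x|)$. Lemma~\ref{apriori} therefore yields
\begin{equation}\label{Wup}
 \widetilde W(x)-\mu\le C\min\{|x|^{-4},Z/|x|\}\qquad(0<|x|\le1).
\end{equation}

\emph{Step 2: The density is bounded by the potential.} Put $S(x)=\sup_{B(x,4\epsilon|x|)}(\widetilde W-\mu)_+$. We claim that
\begin{equation}\label{dens}
 \tilde\rho(x)\le CS(x)^{3/2}+C\epsilon^{3/2}|x|^{-6}\qquad(r_0/2\le|x|\le2r_1).
\end{equation}
Let $r=|x|$, $s=2\epsilon r$, $\chi=\chi_{x,s}$ and $X=\int\chi^2\rho$. Then $\tilde\rho(x)\le Cs^{-3}X$, and $X\le n(x,3s)\le Cr^{-3}$ by Lemma~\ref{apriori}. From \eqref{basic}, \eqref{exch} with the kernel $w$ of Step 1, and \eqref{locball},
\[
 \Tr[T\chi\gamma\chi]\le X\big(S(x)+C/s\big)+Cs^{-2}r^{-3}.
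\]
By Bessel's inequality, the momentum density $\sum_i|\widehat{\chi\varphi_i}(p)|^2$ is at most $Cs^3$. So at least half of its mass $X$ lies in $|p|\ge P:=cX^{1/3}/s$. We have
\[
 P\le C\epsilon^{-1}r^{-2}\le C\epsilon^{-1}\delta^{-2}Z^{2/3}\le\pi Z/2\le\alpha^{-1}
\]
when $Z_1$ is large. Hence $T(P)\ge P^2/3$, and $\Tr[T\chi\gamma\chi]\ge cX^{5/3}s^{-2}$. It follows that
\[
 X\le Cs^3\big(S(x)+1/s\big)^{3/2}+Cr^{-9/5}.
\]
Thus $\tilde\rho(x)\le CS(x)^{3/2}+C\epsilon^{-3}r^{-24/5}$. Since $r\le\epsilon^4$, this implies \eqref{dens}.

\emph{Step 3: A pointwise differential inequality.} Let $r_0\le r=|x|\le r_1$. By \eqref{Wup} and \eqref{dens}, on $B(x,r/2)$ we have $\tilde\rho\le Cr^{-6}$ and $v:=\mu+Cr^{-4}-\widetilde W\ge0$. The Newton potential of $\tilde\rho\one_{B(x,r/2)}$ is at most $Cr^{-4}$, and its gradient is at most $Cr^{-5}$. Subtracting it from $v$ leaves a harmonic function bounded below by $-Cr^{-4}$. Harnack's inequality and the interior gradient estimate give
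\[
 |\nabla\widetilde W|\le\frac Cr\big(|\widetilde W(x)-\mu|+r^{-4}\big)\qquad\text{on }B(x,r/4).
\]
For small $\epsilon$ this implies $S(x)\le2(\widetilde W(x)-\mu)_++C\epsilon r^{-4}$. Since $\mu\ge0$, \eqref{dens} becomes
\begin{equation}\label{diffineq}
 4\pi\tilde\rho\le C_1\big(\widetilde W_+^{3/2}+\epsilon^{3/2}|x|^{-6}\big)\qquad(r_0\le|x|\le r_1),
\end{equation}
with $C_1$ depending only on $q$.

\emph{Step 4: The inner boundary.} Let $|x|=r_0$. By \eqref{Wup} and \eqref{dens}, the ball $B(x,r_0/2)$ contributes at most
\[
 Cr_0^2\big((Z/r_0)^{3/2}+\epsilon^{3/2}r_0^{-6}\big)=C\big(\delta^{3/2}+\epsilon^{3/2}\delta^{-3}\big)Z/r_0
\]
to $(\tilde\rho*|\cdot|^{-1})(x)$. For $t\ge r_0/2$, \eqref{ball} and $N\le CZ$ give
\[
 \int_{B(x,t)}\tilde\rho\le n(x,2t)\le1+CZ^{7/6}t^{1/2}.
\]
By a dyadic sum, the rest of space contributes at most $C(Z^{-1}+\delta^{1/2})Z/r_0$.

We now choose the parameters. First fix $\delta$ small. Put $b=\min\{\delta^3/2,C_1^{-2}\}$. Then take $\epsilon$ small, with $C_1\epsilon^{3/2}\le b$, and finally take $Z_1$ large. We can make the two contributions add up to at most $Z/(2r_0)$, and then
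\begin{equation}\label{start}
 \widetilde W\ge\frac Z{2r_0}\ge b\,r_0^{-4}\qquad\text{on }|x|=r_0 .
\end{equation}

\emph{Step 5: Comparison.} For $r_0<t\le r_1$ put
\[
 \widetilde W_t=\frac Z{|x|}-(\tilde\rho\one_{B(0,t)})*\frac1{|x|}\ge\widetilde W,\qquad
 \Omega=\{|x|>r_0:\ \widetilde W_t<b|x|^{-4}\}.
\]
On $\Omega$, \eqref{diffineq} and the choice of $b$ and $\epsilon$ give
\[
 \Delta\widetilde W_t=4\pi\tilde\rho\one_{B(0,t)}\le2b|x|^{-6}\le\Delta\big(b|x|^{-4}\big).
\]
So $\widetilde W_t-b|x|^{-4}$ is superharmonic on $\Omega$. It is non-negative on $\partial\Omega$ by \eqref{start}, and it tends to zero at infinity. By the minimum principle, $\Omega$ is empty. Averaging over $|x|=t$, we find
\[
 bt^{-3}\le Z-\int_{B(0,t)}\tilde\rho\le Z-n(0,t/2).
\]
This proves Lemma~\ref{barrier}, with $t=2r$ and $r_*=r_1/2$. \qed

\appendix
\section{Lemmata on the kinetic energy}\label{app}

With $K_2$ the modified Bessel function, put $J(z)=(2\pi^2\alpha^3)^{-1}|z|^{-2}K_2(|z|/\alpha)$. By \cite[Theorem~7.12]{LL}, the form of $T$ is $\frac12\iint J(x-y)|u(x)-u(y)|^2\,dx\,dy$. If $u\in L^2$ is smooth near $x$, then
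\begin{equation}\label{Tpoint}
 Tu(x)={\rm p.v.}\int J(x-y)\big(u(x)-u(y)\big)\,dy .
\end{equation}
Standard properties of $K_2$ give
\[
 \int|z|^2J(z)\,dz=3,\qquad 0<J(z)\le C|z|^{-5},
\]
with $C$ independent of $\alpha$. They also give $J(z)=O(e^{-\beta|z|})$ at infinity for every $\beta<\alpha^{-1}$. For $\alpha=1$ we have
\begin{equation}\label{massless}
 T=|p|-1+j*\,,\qquad j(z)=\pi^{-2}|z|^{-4}-J(z),\qquad \int j=1 .
\end{equation}
Since $0\le2t^{-2}-K_2(t)\le\frac12$, it follows that $0\le j(z)\le C\min\{|z|^{-2},|z|^{-4}\}$.

The next lemma is the localization formula of \cite{LY}, extended to $\cQ$.

\begin{lemma}\label{IMS}
Let $\chi$ be bounded, real and Lipschitz, and let $L_\chi$ have the kernel $\frac12J(x-y)(\chi(x)-\chi(y))^2$. Then
\begin{equation}\label{Schur}
 \Gamma_\chi(x):=\int L_\chi(x,y)\,dy\le\tfrac32\|\nabla\chi\|_\infty^2,\qquad |(u,L_\chi u)|\le\int\Gamma_\chi|u|^2 .
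\end{equation}
Multiplication by $\chi$ is bounded on $\cQ$, and
\[
 \operatorname{Re}h_0[\chi^2u,u]=h_0[\chi u]-(u,L_\chi u)\qquad(u\in\cQ).
\]
If $\chi$ vanishes near the origin, then $\chi u\in H^{1/2}$.
\end{lemma}

\begin{proof}
The estimates \eqref{Schur} follow from $\int|z|^2J=3$ and the Cauchy-Schwarz inequality. For $u\in H^{1/2}$, the identity follows by expanding the integrand of the form of $T$. We may assume $|\chi|\le\frac12$. Adding the identities for $\chi$ and $(1-\chi^2)^{1/2}$ shows that $\|\chi u\|_\cQ\le C\|u\|_\cQ$. So the identity extends to $\cQ$ by density. On functions that vanish in a fixed neighbourhood of the origin, the norms of $\cQ$ and $H^{1/2}$ are equivalent, which gives the last claim.
\end{proof}

The final bound is known; compare \cite{SSS,DS}. We include a short proof.

\begin{lemma}\label{onebody}
For $Z\alpha\le2/\pi$ and orthonormal $u_1,\dots,u_k\in\cQ$,
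\[
 \sum_{i=1}^kh_0[u_i]\ge-CZ^2k^{1/3},
\]
with $C$ depending only on $q$. In particular, the negative part of $h_0$ is compact.
\end{lemma}

\begin{proof}
By density we may take $u_i\in H^{1/2}$. Since $T$ decreases with $\alpha$, we may assume $Z\alpha=2/\pi$, and by scaling $\alpha=1$. Choose smooth $\chi_1,\chi_2$ with $\chi_1^2+\chi_2^2=1$, where $\chi_1=1$ on $B(0,1)$ and $\chi_1=0$ outside $B(0,2)$. Then $\Gamma_{\chi_i}\le C(1+|x|)^{-1}$, and Lemma~\ref{IMS} gives
\[
 h_0\ge\chi_1\Big(|p|-\frac2{\pi|x|}-C\one_{B(0,2)}\Big)\chi_1+\chi_2\Big(T-\frac C{1+|x|}\Big)\chi_2 .
\]
For potentials $Y\ge0$, the Hardy-Lieb-Thirring inequality \cite{FLS} and Daubechies' inequality \cite{Dau} state that
\[
 \Tr\Big(|p|-\frac2{\pi|x|}-Y\Big)_-\le C\int Y^4,\qquad \Tr(T-Y)_-\le C\int(Y^{5/2}+Y^4).
\]
Use the first with $Y=C\one_{B(0,2)}$, and the second with $Y=(C(1+|x|)^{-1}-\lambda)_+$. This gives $\sum_ih_0[u_i]\ge-C-\lambda k-C\lambda^{-1/2}$. Choose $\lambda=k^{-2/3}$. Since the bound is sublinear in $k$, there is no essential spectrum below zero.
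\end{proof}

\end{document}
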